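\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The 3-adic Catalan constant]{Irrationality of the 3-adic Catalan constant\\and of related $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 3-adic analogue of Catalan's constant and the 2-adic analogue of $L(2,\chi_{-3})$ are irrational.
The same construction gives the linear independence over $\Q$ of $1$ and the 2-adic beta values at $4$ and $6$.
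\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This note is concerned with the $p$-adic numbers
$$
\Lambda_p(s,\chi)=L_p(s,\chi\omega^{1-s})=\lim_{r\to\infty}L\bigl(s-(p-1)p^r,\chi\bigr),
\qquad s\in\Z.
$$
Here $\chi$ is one of the odd characters $\chi_{-3}$ and $\chi_{-4}$, $\omega$ is the Teichm\"uller character,
and $L_p$ is the Kubota--Leopoldt $L$-function \cite[Theorem~5.11]{Wa97}.
These numbers equal $(1-\chi(p)p^{-s})L(s,\chi)$ for $s\le0$, and they vanish for odd $s$.
For even $s\ge2$ they are expected to be irrational.
We write $\beta_p(s)=\Lambda_p(s,\chi_{-4})$, so that $\beta_p(2)$ is the $p$-adic Catalan constant.

F.~Calegari \cite{Ca05} proved the irrationality of $\beta_2(2)$ and of the zeta values $\zeta_2(3)$ and $\zeta_3(3)$.
F.~Beukers \cite{Be08} recovered these results from continued fractions and treated further values, $\Lambda_3(2,\chi_{-3})$ among them.
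He also pointed out, at the end of \cite[Section~7]{Be08}, that his criterion misses $\beta_3(2)=L_3(2,\chi_{12})$.
The list has since been extended by $\zeta_2(5)$ \cite{CDT25,LSZ25} and, in work of Kilani reported in \cite{La26}, by $\zeta_2(7)$ and $\zeta_3(5)$.
In each of these cases the underlying character $\chi$ is trivial or has a power of $p$ as its conductor.
We settle the case left open by Beukers and its companion $\Lambda_2(2,\chi_{-3})=L_2(2,\chi_{12})$; in both of them $p$ does not divide the conductor of~$\chi$.
The real counterparts of the two numbers are the subject of \cite{OAI26} and \cite{CDT24}.

\begin{theorem}
\label{th1}
The numbers $\beta_3(2)\in\Q_3$ and $\Lambda_2(2,\chi_{-3})\in\Q_2$ are irrational.
\end{theorem}

The method also works in higher weight, where $\beta_2(s)$ is a rational multiple of the 2-adic Hurwitz zeta value $\zeta_2(s,\frac14)$.
Hurwitz values are studied in \cite{KP26,La23}, but we know of no earlier proof that $\beta_2(6)$ or $\beta_2(6)/\beta_2(4)$ is irrational.

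\begin{theorem}
\label{th2}
The numbers $1$, $\beta_2(4)$ and $\beta_2(6)$ are linearly independent over $\Q$.
\end{theorem}

We use the Hankel determinant method by which A.~Fauzan \cite{Fa26} proved the irrationality of $\zeta(5)$.
It has a precursor in \cite{Zu17} and was applied to $p$-adic zeta values by Kilani.
In Section~\ref{s2} we construct the determinants and show that they are $p$-adically small and rarely zero.
Section~\ref{s3} estimates them at all the other places and concludes with the proof of both theorems.

\section{Outline of the method}
\label{s2}

We treat three cases together. In the table, $q$ is the prime dividing the conductor of $\chi$.
$$
\begin{array}{c|ccccccc}
\text{case} & p & \chi & q & F & \varepsilon & k & \lambda \\ \hline
\mathrm A & 2 & \chi_{-3} & 3 & 6 & 1 & 1 & 2 \\
\mathrm B & 3 & \chi_{-4} & 2 & 6 & -1 & 1 & 2 \\
\mathrm C & 2 & \chi_{-4} & 2 & 2 & -1 & 5 & 9/4
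\end{array}
$$
Put $f(m)=\chi(m)$ if $\gcd(m,F)=1$, and $f(m)=0$ otherwise. The function $f$ is odd and satisfies $f(m+F)=\varepsilon f(m)$.
In the three cases its generating series $G(z)=\sum_{m\ge1}f(m)z^m$ equals
$$
\frac{z(1+z^2)}{1+z^2+z^4}, \qquad \frac{z+z^5}{1+z^6} \qquad\text{and}\qquad \frac z{1+z^2},
$$
respectively. For $P\in\Q[y]$, let $\la P\ra=P\bigl(z\frac{\d}{\d z}\bigr)G(z)\big|_{z=1}$ be the Abel sum of $\sum_{m\ge1}f(m)P(m)$.
Thus $\la y^b\ra=\Lambda_p(-b,\chi)$ for $b\ge0$.
The numbers $\bigl\la\binom yb\bigr\ra$ are the Taylor coefficients of $G$ at $z=1$, and they lie in $\Z[1/q]$. Therefore
\begin{equation}
\ord_\ell\la P\ra\ge\min_{a\in\Z}\ord_\ell P(a) \quad\text{for every prime}\; \ell\ne q.
\label{meas}
\end{equation}
The expression of $L$-values through Bernoulli polynomials takes the form
\begin{equation}
\la P'\ra=-\frac1{12}\sum_{a=1}^{12}f(a)\int P(a+12t)\,\d t,
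\label{volk}
\end{equation}
where the Volkenborn integral $\int$ sends $t^b$ to the Bernoulli number $B_b$. Recall that $\ord_\ell B_b\ge-1$ for every prime $\ell$.

Let $\cR\subset\Q(y)$ be the ring of rational functions whose finite poles lie in $F\Z$. We extend $\la\,\cdot\,\ra$ to a linear map $\cR\to\Q_p$ by setting
\begin{equation}
\la(y+Fj)^{-i}\ra=(-1)^i\la(y-Fj)^{-i}\ra
=\varepsilon^j\biggl(\Lambda_p(i,\chi)-\sum_{0<m<Fj}\frac{f(m)}{m^i}\biggr)
\label{poles}
\end{equation}
for $i\ge1$ and $j\ge0$. This is consistent at $j=0$, because $\Lambda_p(i,\chi)=0$ for odd $i$.
The extended map annihilates odd functions. A check on polynomials and on partial fractions shows that
\begin{equation}
\la R(y+F)\ra=\varepsilon\biggl(\la R\ra-\sum_{0<m<F}f(m)R(m)\biggr)
\quad\text{for}\; R\in\cR.
\label{shift}
\end{equation}

\emph{From now on we assume that the assertion corresponding to the case at hand is false.}
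This means that there is a nonzero operator with integer coefficients,
$$
\cD=c_0 \quad\text{in cases A and B}, \qquad
\cD=c_2\frac{\d^2}{\d y^2}+c_4\frac{\d^4}{\d y^4} \quad\text{in case C},
$$
such that $\la\cD y^{-2}\ra\in\Z$. Its order is at most $k-1$. Put $S(R)=\la\cD R\ra$.
Since $S(y^{-1})=S(y^{-3})=0$, formula \eqref{poles} gives
\begin{equation}
S\bigl((y-Fj)^{-i}\bigr)\in\Z+\sum_{\substack{0<m<F|j|\\ \gcd(m,F)=1}}\frac{\Z}{m^{i+k-1}}
\quad\text{for}\; i=1,2,3 \;\text{and}\; j\in\Z.
\label{rat}
\end{equation}
For a large even integer $n$, define
$$
D(y)=\prod_{j=1}^n(y^2-F^2j^2)
\qquad\text{and}\qquad
\Delta_h=\det\biggl(S\biggl(\frac{y^{2i+2j}}{D(y)^3}\biggr)\biggr)_{0\le i,j<h}.
$$
By \eqref{rat}, the determinants $\Delta_h$ are rational numbers. We shall see that they contradict the product formula.

\begin{remark}
\label{rem1}
The sum $\sum_{m\ge1}$ starts at the centre of symmetry of the poles, so that only primes up to $Fn$, rather than $2Fn$, enter through \eqref{rat}.
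W.~Zudilin \cite{Zu19} used this way of halving the range of denominators for real beta values.
The poles may be triple because the two neighbouring $p$-adic $L$-values vanish; such vanishing is also exploited in \cite{La23,LSZ25}.
\end{remark}

The next lemma is proved by a difference analogue of the classical Wronskian argument.

\begin{lemma}
\label{lem1}
Among any six consecutive positive integers $h$, at least one satisfies $\Delta_h\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_d\ne0$, where $\Delta_0=1$. Then there is a monic even polynomial $Q$ of degree $2d$ such that $S(y^{2b}Q/D^3)=0$ for $0\le b<d$.
Assume that these equalities hold for $0\le b<d'$. We claim that $d'\le d+5$.

Expand $1/(x-y)$ in powers of $1/x$, or of $x-Fj$, and apply $S$ to the coefficients. This gives formal series $\Theta_\infty(x)$ and $\Theta_j(x)$.
By \eqref{shift},
$$
\Theta_\infty(x+F)-\varepsilon\Theta_\infty(x)=\rho(x)
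\qquad\text{and}\qquad
\Theta_{j+1}(x+F)-\varepsilon\Theta_j(x)=\rho(x),
$$
where
$$
\rho(x)=\sum_{0<m<F}f(m)\,\cD\Bigl(\frac1{x+F-y}\Bigr)\Big|_{y=m}.
$$
The rational function $\rho$ has at most five poles counted with multiplicity, and exactly one point of $1+F\Z$ is a pole. Applying $S$ in the variable $y$, define the polynomial
$$
P(x)=S\biggl(\frac{Q(x)D(y)^3-Q(y)D(x)^3}{(x-y)D(y)^3}\biggr).
$$
For each of the series $\Theta$ we have
$$
\Phi(x):=Q(x)\Theta(x)-P(x)=D(x)^3\,S\biggl(\frac{Q(y)}{(x-y)D(y)^3}\biggr).
$$
Thus $\Phi_j$ is divisible by $(x-Fj)^3$ for $1\le|j|\le n$. Also $\Phi_\infty=O(x^{6n-2d'-1})$, because $S$ annihilates odd functions. Consider the rational function
\begin{align*}
W(x)&=Q(x)Q(x+F)\rho(x)-Q(x)P(x+F)+\varepsilon Q(x+F)P(x)
\\
&=Q(x)\Phi(x+F)-\varepsilon Q(x+F)\Phi(x).
\end{align*}
If $W$ were zero, then $Y=P/Q$ would satisfy $Y(x+F)-\varepsilon Y(x)=\rho(x)$.
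This is impossible, since the left-hand side has either no pole or at least two distinct poles in $1+F\Z$.
Now $W$ vanishes to order at least $3$ at the $2n-2$ points $Fj$ with $1\le j\le n-1$ or $-n\le j\le-2$, and it has at most five finite poles. Hence
$$
6n-11\le\deg W\le2d+6n-2d'-1,
$$
which proves the claim.

Take $d'$ maximal and write the bilinear form $(A,B)\mapsto S(AB/D^3)$ in the basis
$1,y^2,\dots,y^{2d-2},Q,y^2Q,\dots,y^{2(d'-d)}Q$.
Its matrix has two diagonal blocks. The first has determinant $\Delta_d$, and the second is anti-triangular with nonzero anti-diagonal.
So $\Delta_{d'+1}\ne0$ with $d<d'+1\le d+6$, and the lemma follows by induction.
\end{proof}

For each $n$ we fix $h=\lambda n+O(1)$ such that $\Delta=\Delta_h\ne0$. Implied constants may depend on $\cD$.

We can compute $\ord_\ell\Delta$ from the matrix of $S(AB/D^3)$ in any $\Z_\ell$-basis of the even polynomials of degree less than $2h$.
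If the $(i,j)$ entry has order at least $\theta_i+\theta_j$, then $\ord_\ell\Delta\ge2\sum_i\theta_i$.
The entries will be estimated through Gauss valuations. Given a prime $\ell$ and integers $a$ and $e\ge0$,
let $w_{a,e}(P)$ be the least $\ell$-adic order of a coefficient of $P(a+\ell^et)$. This extends to a valuation on $\Q(y)$, with
$$
w_{a,e}(y-b)=\min\{\ord_\ell(a-b),e\}
\qquad\text{and}\qquad
w_{a,e}(R')\ge w_{a,e}(R)-e.
$$
We denote by $e_\ell$ the least integer $e$ with $\ell^e>24n$.

\begin{lemma}
\label{lem2}
We have $\ord_p\Delta\ge\kappa h^2-O(n\log n)$, where $\kappa=4$ if $p=2$ and $\kappa=\frac32$ if $p=3$.
\end{lemma}

\begin{proof}
We first show that, with $\ell=p$ and $e=e_p$,
\begin{equation}
\ord_pS(R)\ge\min_{p\nmid a}w_{a,e}(R)-O(\log n) \quad\text{for}\; R\in\cR.
\label{small}
\end{equation}

In cases A and B, inequality \eqref{meas} shows that $\la\,\cdot\,\ra$ is given on polynomials by a $\Z_p$-valued measure $\mu$ on $\Z_p$. For every $b\in\Z$ we have
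$$
\int_{\Z_p^\times}y^b\,\d\mu=\lim_{r\to\infty}\la y^{b+(p-1)p^r}\ra=\Lambda_p(-b,\chi)=\la y^b\ra.
$$
The equalities with $b\ge0$ imply that $\mu$ is supported on $\Z_p^\times$.
By continuity, integration against $\mu$ obeys the rule \eqref{shift} for all continuous functions on $\Z_p^\times$.
Hence $\la R\ra=\int_{\Z_p^\times}R\,\d\mu$ for all $R\in\cR$, and \eqref{small} follows.

In case C we use the standard rules
$$
\int g(t+1)\,\d t=\int g(t)\,\d t+g'(0),
\qquad
\int g(t)\,\d t=2^{-e}\sum_{0\le b<2^e}\int g(b+2^et)\,\d t
$$
for power series $g$ convergent on the closed 2-adic unit disc \cite[Chapter~5]{Ro00}.
Take $P=y^{2^r-b}$ in \eqref{volk} and let $r\to\infty$. This shows that \eqref{volk} holds for $y^{-b}$, where $b\ge1$.
By the first rule, its right-hand side obeys \eqref{shift}, so \eqref{volk} holds on all of $\cR$.
The second rule then gives $\ord_2\la R'\ra\ge\min_{2\nmid a}w_{a,e}(R)-e-3$. Applying this to $c_2R'+c_4R'''$ in place of $R$, we obtain \eqref{small}.

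Let $c=3$ if $p=2$, and $c=1$ if $p=3$, so that $a^2\equiv1\pmod{p^c}$ whenever $p\nmid a$. For such $a$ and for $i<h$ we have $w_{a,e}(D)=0$ and
$$
w_{a,e}\biggl(\prod_{l=0}^{i-1}(y^2-1-p^cl)\biggr)\ge ci+\ord_pi!=\kappa i-O(\log n).
$$
It remains to use these products as a basis.
\end{proof}

\section{General estimates}
\label{s3}

Write a function $R\in D^{-3}\Q[y]$ as
\begin{equation}
R(y)=P(y)+\sum_{1\le|j|\le n}\sum_{i=1}^3\frac{c_{i,j}}{(y-Fj)^i},
\qquad P\in\Q[y].
\label{pf}
\end{equation}
If $\ell^{e+1}>2Fn$, then $t^3R(Fj+\ell^et)$ has no pole in the open $\ell$-adic unit disc.
Its Taylor coefficients are then bounded by its Gauss norm, that is,
\begin{equation}
\ord_\ell c_{i,j}\ge w_{Fj,e}(R)+ie.
\label{coef}
\end{equation}
We also need the polynomials $N_i(y)=\prod_{l=0}^{i-1}(y^2-F^2l^2)$ for $i<h$.
With $e=e_\ell$, counting the solutions of $Fl\equiv\pm a$ modulo $\ell,\ell^2,\dots,\ell^e$ gives
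\begin{equation}
w_{a,e}(N_i)=\sigma i+O(e) \qquad\text{and}\qquad w_{a,e}(D)=\sigma n+O(e).
\label{count}
\end{equation}
Here $\sigma=2/(\ell-1)$ if $\ell\nmid F$, while $\sigma=2\ell/(\ell-1)$ if $\ell\mid F$ and $a\in F\Z$.

We begin with the second prime divisor of $F=6$.

\begin{lemma}
\label{lem3}
We have $\ord_q\Delta\ge-\kappa'n^2-O(n\log n)$, where $\kappa'=\frac{27}4$ in case \textup{A} and $\kappa'=\frac{26}3$ in case \textup{B}.
\end{lemma}

\begin{proof}
Take $\ell=q$ and $e=e_q$. Put $w^*=w_{0,0}$ if $q=3$, and $w^*=w_{1,1}$ if $q=2$.
A polynomial $P$ of degree $O(n)$ has a primitive $\widetilde P$ with $w^*(\widetilde P)\ge w^*(P)-O(\log n)$.
When $f(a)\ne0$, all coefficients of $\widetilde P(a+12t)$ have order at least $w^*(\widetilde P)$.
So \eqref{volk} gives $\ord_q\la P\ra\ge w^*(P)-O(\log n)$.

Furthermore, $w^*(y-Fj)=0$, and the numbers \eqref{rat} are $q$-integral. For $R$ of degree $O(n)$ it now follows from \eqref{pf} and \eqref{coef} that
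$$
\ord_qS(R)\ge\min\Bigl\{w^*(R),\ \min_jw_{Fj,e}(R)\Bigr\}-O(\log n).
$$

In case A we have $\sigma=3$ in \eqref{count}. The basis $N_i$ therefore admits
$$
\theta_i=\min\{3i-\tfrac92n,\,0\}-O(\log n),
$$
and $2\sum_i\theta_i=-\frac{27}4n^2-O(n\log n)$.

In case B we have $\sigma=4$, $w^*(y^2-1)=2$ and $w_{Fj,e}(y^2-1)=0$.
We use the basis $N_b\cdot(y^2-1)^{i-b}$ with $b=\min\{i,\lfloor n+i/3\rfloor\}$. It admits
$$
\theta_i=\min\{4b-6n,\,2(i-b)\}-O(\log n).
$$
The main term here is $4i-6n$ for $i\le\frac32n$, and $\frac13(4i-6n)$ for larger $i$.
Thus $2\sum_i\theta_i=(-9+\frac13)n^2-O(n\log n)$.
\end{proof}

For a prime $\ell\nmid F$ and $0\le\alpha\le(\ell-1)/2$, let $m_\alpha$ be the number of $j\in\{1,\dots,n\}$ with $Fj\equiv\pm\alpha\pmod\ell$.
Let $m_\alpha'$ be the number of those among them with $Fj>\ell$.
Grouping the poles by residue classes and bounding the ranks of the local matrices is the arithmetic part of Fauzan's method; compare \cite[Section~4]{La26}.

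\begin{lemma}
\label{lem4}
Fix $0<\delta<\frac12$. For large $n$ and primes $\ell\nmid F$ we have
\begin{align}
\ord_\ell\Delta&\ge\frac{2h^2-6hn}{\ell-1}-O\Bigl(\frac{n\log n}{\log\ell}\Bigr)
&&\text{if}\;\; \ell\le n,
\label{p1}\\
\ord_\ell\Delta&\ge\frac{2h^2-6hn}{\ell-1}-kh-\frac{9\ell}{32}-O_\delta(1)
&&\text{if}\;\; \delta n<\ell\le n,
\label{p2}\\
\ord_\ell\Delta&\ge\sum_{\alpha\ne0}\;\min_{0\le r\le3m_\alpha'}r(r-k-3m_\alpha)-O(1)
&&\text{if}\;\; \ell>n/2.
\label{p3}
\end{align}
In \eqref{p3} the minima are over integers, and the term $O(1)$ is absent for $\ell>n$.
\end{lemma}

\begin{proof}
Suppose that $\ell^{e+1}>2Fn$, and put $M=\min_{a\in\Z}w_{a,e}(R)$.
By \eqref{coef}, each partial fraction in \eqref{pf} has $w_{a,e}\ge M$ for all $a$. The same is then true of $P$,
so $\ord_\ell(\cD P)(a)\ge M-(k-1)e$ for all $a\in\Z$. Combining \eqref{meas}, \eqref{rat} and \eqref{coef}, we get
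\begin{equation}
\ord_\ell S(R)\ge\min_{a\in\Z}w_{a,e}(R)-(k-1)e.
\label{loc}
\end{equation}
Inequality \eqref{p1} follows from \eqref{loc} and \eqref{count} with $e=e_\ell$, in the basis $N_i$.

In the other two ranges we may take $e=1$. Put $\iota_0=2$, and $\iota_\alpha=1$ for $\alpha\ne0$.
Then $w_{\pm\alpha,1}(D)=\iota_\alpha m_\alpha$. Select the $h$ smallest of the numbers
$$
\theta_{\alpha,i}=\iota_\alpha\bigl(i-\tfrac32m_\alpha\bigr), \qquad 0\le\alpha\le\tfrac12(\ell-1), \quad i\ge0,
$$
breaking ties arbitrarily. They are the ones with $i<r_\alpha$, for certain $r_\alpha$ with sum $h$.
By the Chinese remainder theorem, the polynomials
$$
E_{\alpha,i}=(y^2-\alpha^2)^i\prod_{\beta\ne\alpha}(y^2-\beta^2)^{r_\beta}, \qquad 0\le i<r_\alpha,
$$
form a $\Z_\ell$-basis. The quantity $w_{\pm\beta,1}(E_{\alpha,i})-\frac32w_{\pm\beta,1}(D)$ equals $\theta_{\alpha,i}$ if $\beta=\alpha$,
and it equals $\theta_{\beta,r_\beta}\ge\theta_{\alpha,i}$ otherwise. Hence \eqref{loc} gives
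$$
\ord_\ell\Delta\ge\sum_\alpha\iota_\alpha r_\alpha(r_\alpha-1-3m_\alpha)-(k-1)h.
$$
For $\ell>\delta n$, all $m_\alpha$ and $r_\alpha$ are $O_\delta(1)$. The right-hand side is therefore
$$
\sum_{\alpha\ne0}\bigl(r_\alpha-\tfrac32m_\alpha\bigr)^2-\frac94\sum_{\alpha\ne0}m_\alpha^2-kh+O_\delta(1).
$$
By Cauchy's inequality, the first sum is at least $2(h-\frac32n)^2/(\ell-1)-O_\delta(1)$.
For $\alpha\ne0$ the number $m_\alpha$ counts one residue class in $[-n,n]$, so these numbers take at most two consecutive values and have variance at most $\frac14$.
Thus the second sum is at most $2n^2/(\ell-1)+\ell/8+O_\delta(1)$. This proves \eqref{p2}.

For \eqref{p3}, write $S(R)=S(P)+\sum_\alpha S_\alpha(R)$, where $S_\alpha$ collects the terms of \eqref{pf} with $Fj\equiv\pm\alpha\pmod\ell$.
This splits the Hankel matrix into a sum. The summand coming from polynomial parts is $\ell$-integral, by \eqref{meas} and because $D$ is monic.
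For even $R$, formulae \eqref{rat} and \eqref{coef} give
\begin{equation}
\ord_\ell S_\alpha(R)\ge w_{\alpha,1}(R)-(k-1).
\label{class}
\end{equation}
The summand with $\alpha=0$ has rank at most $3m_0\le3$ and entries of order at least $-k-5$. It vanishes if $\ell>n$.

Let $\alpha\ne0$, and let $D_\alpha$ be the product of $y^2-F^2j^2$ over the $m_\alpha'$ indices of this class with $Fj>\ell$.
Since $F\ge2$, the class contains at most one further index $j_0$, and $Fj_0<\ell$.
If $A\in\Z[y]$ is divisible by $D_\alpha^3$, then no other pole of $A/D^3$ is congruent to $Fj_0$ modulo $\ell$, and likewise for $-Fj_0$.
So the coefficients $c_{i,\pm j_0}$ are $\ell$-integral, and by \eqref{rat} so is $S_\alpha(A/D^3)$.

Now use the monic basis formed by the powers $(y^2-\alpha^2)^i$ with $i<3m_\alpha'$, followed by multiples of $D_\alpha^3$.
In it, the matrix of $S_\alpha(AB/D^3)$ is the sum of an $\ell$-integral matrix and a matrix supported in the upper left corner of size $3m_\alpha'$.
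By \eqref{class}, the $(i,j)$ entry of this corner has order at least $i+j-3m_\alpha-k+1$.
The $r\times r$ minors of the second matrix thus have order at least $r(r-k-3m_\alpha)$, and they vanish for $r>3m_\alpha'$.
By the Cauchy--Binet formula, both properties persist in the monomial basis.
Finally, the determinant of a sum of matrices is a signed sum of products of minors, one from each summand. This gives \eqref{p3}.
\end{proof}

\begin{lemma}
\label{lem5}
Put $\nu=2\lambda(3-\lambda)$ and $g=\lambda-\frac32$. Then, as $n\to\infty$,
$$
\frac{\log|\Delta|}{n^2}\le-\nu\log(Fn)+\frac{27}4-\Bigl(\frac92+2g^2\Bigr)\log2+o(1).
$$
\end{lemma}

\begin{proof}
The classical Fourier transforms
$$
\int_{-\infty}^\infty\frac{e^{\ii x\tau}\,\d\tau}{4\cosh(\pi\tau/2)}=\frac1{2\cosh x},
\qquad
\frac1{\sqrt3}\int_{-\infty}^\infty\frac{e^{\ii x\tau}\,\d\tau}{1+2\cosh(2\pi\tau/3)}=\frac1{1+2\cosh x}
$$
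represent $\sum_{m\ge1}\chi(m)e^{mx}$ for $\chi=\chi_{-4}$ and $\chi_{-3}$. If $K(\tau)$ denotes the corresponding kernel, then for polynomials $P$ we have
$$
\la P\ra=\int_{-\infty}^\infty\bigl(P(\ii\tau)-\chi(p)P(\ii p\tau)\bigr)K(\tau)\,\d\tau.
$$
After an integration by parts in case C, this implies
\begin{equation}
|S(P)|\ll\int_{-\infty}^\infty|P(\ii F\tau)|\,e^{-\pi|\tau|}\,\d\tau.
\label{real}
\end{equation}

Put $t=y/F$ and write $D=F^{2n}D_1D_2$, where $D_1$ and $D_2$ are the products of $t^2-j^2$ over odd and even $j\le n$, respectively.
Let
$$
E=D_1^2D_2=\prod_{j=1}^n(t^2-j^2)^{a_j},
$$
so that $a_j=2$ for odd $j$ and $a_j=1$ for even $j$. Consider the basis of polynomials $E\phi$, where $\phi$ runs through the functions
$$
(t^2-j^2)^{-a} \quad (1\le j\le n, \ 1\le a\le a_j)
\qquad\text{and}\qquad
T_{2i}(t/n) \quad (0\le i<h-\tfrac32n),
$$
and $T_{2i}$ is the Chebyshev polynomial. Up to sign, its determinant $V$ with respect to the powers of $t^2$ is the confluent Vandermonde product
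$\prod_{i<j}(j^2-i^2)^{a_ia_j}$ times the leading coefficients of the $T_{2i}(t/n)$.
Since $\int_0^1\!\int_0^1\log|x^2-z^2|\,\d x\,\d z=2\log2-3$, we find
$$
\frac{\log|V|}{n^2}=\frac98(2\log n+2\log2-3)+g^2\log\frac2n+o(1).
$$
Moreover,
$$
\Delta=F^{2h(h-1)-6hn}\,V^{-2}\det\bigl(S(\phi\psi D_1/D_2)\bigr)_{\phi,\psi}.
$$
It is therefore enough to show that each entry of the last matrix is at most $\exp O(\sqrt n)$ in absolute value.

Let $R=\phi\psi D_1/D_2$. When $t$ is at distance at least $\frac12$ from $\pm1,\dots,\pm n$, pairing neighbouring linear factors gives
$$
|D_1/D_2|\le\prod_{1\le|l|\le n/2}\Bigl(1+\frac1{|t-2l|}\Bigr)\le n^{O(1)}.
$$
On the circles $|t-j|=\frac12$ with $|j|\le n$ we have $|T_{2i}(t/n)|\le\exp O(\sqrt n)$.
Hence the coefficients $c_{i,j}$ of $R$ obey the same bound, and by \eqref{poles} so does the contribution of the partial fractions to $S(R)$.
For $t=\ii\tau$ we have $|T_{2i}(t/n)|\le e^{2i|\tau|/n}$. The polynomial part of $R$ thus satisfies
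$$
|P(\ii F\tau)|\le\exp\bigl(O(\sqrt n)+(4g+o(1))|\tau|\bigr).
$$
As $4g\le3<\pi$, the required bound for $S(P)$ follows from \eqref{real}.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{th1}} and \textup{\ref{th2}}]
Set $x_0=1$ in cases A and B, and $x_0=\frac12$ in case C. We apply \eqref{p3} to the primes $\ell=xn$ with $x>x_0$.
It gives $\ord_\ell\Delta\ge0$ for $x>F$. For $x\le F$ it gives $\ord_\ell\Delta\ge-\varphi(x)n-O(1)$, with $\varphi$ as follows.

In cases A and B we have $m_\alpha\le2$. There are $\max\{n-\ell/2,0\}+O(1)$ classes $\{j,\ell-j\}$ with $m_\alpha=2$, and each contributes at least $-12$.
An index $j\le n$ is alone in its class when $j<\ell-n$. It then contributes $-4$ if $6j>\ell$, and $0$ otherwise. Thus
$$
\varphi(x)=\begin{cases}
12(1-\frac x2) & \text{if}\;\; 1<x\le\frac65, \\[2pt]
12(1-\frac x2)+4(\frac{5x}6-1) & \text{if}\;\; \frac65<x\le2, \\[2pt]
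4(1-\frac x6) & \text{if}\;\; 2<x\le6,
\end{cases}
$$
and $J=\int_{x_0}^F\varphi(x)\,\d x=3+\frac{16}{15}+\frac{16}3=\frac{47}5$.

In case C every nonempty class $\alpha\ne0$ has $m_\alpha\le4$ and $m_\alpha'=m_\alpha-1$.
The minimum in \eqref{p3} is attained at $r=3m_\alpha'$ and equals $-24m_\alpha'$. Hence $\varphi(x)=24(1-\frac x2)$ and $J=\frac{27}2$.

We use \eqref{p2} for $\delta n<\ell\le x_0n$, and \eqref{p1} for $\ell\le\delta n$.
The errors in \eqref{p1}, weighted by $\log\ell$, add up to $O(\delta n^2)$.
The prime number theorem gives $\sum_{\ell\le x}(\log\ell)/(\ell-1)=\log x-\gamma+o(1)$, where $\gamma$ is Euler's constant.
Since $\delta$ is arbitrary, we obtain
\begin{align*}
\frac1{n^2}\sum_{\ell\nmid F}\ord_\ell\Delta\cdot\log\ell
&\ge-\nu\biggl(\log(x_0n)-\gamma-\sum_{\ell\mid F}\frac{\log\ell}{\ell-1}\biggr)
\\ &\qquad
-k\lambda x_0-\frac{9x_0^2}{64}-J-o(1).
\end{align*}

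Because $\Delta$ is a nonzero rational number, $\log|\Delta|=\sum_\ell\ord_\ell\Delta\cdot\log\ell$.
Insert the last estimate and Lemmas~\ref{lem2}, \ref{lem3} and \ref{lem5} into this identity. The terms in $\log n$ cancel, and letting $n\to\infty$ shows that
\begin{align*}
\Omega&=\nu\biggl(\gamma+\log\frac F{x_0}+\sum_{\ell\mid F}\frac{\log\ell}{\ell-1}\biggr)
+\Bigl(\frac92+2g^2\Bigr)\log2+\kappa\lambda^2\log p-\kappa'\log q
\\ &\qquad
-k\lambda x_0-\frac{9x_0^2}{64}-J-\frac{27}4
\end{align*}
is at most $0$; in case C the term with $\kappa'$ is omitted. However,
$$
\Omega=\begin{cases}
4\gamma+29\log2-\frac34\log3-\frac{5853}{320}=3.2955\ldots & \text{in case A}, \\[3pt]
4\gamma+\frac{13}3\log2+12\log3-\frac{5853}{320}=0.2052\ldots & \text{in case B}, \\[3pt]
\frac{27}8\gamma+36\log2-\frac{6633}{256}=0.9912\ldots & \text{in case C}.
\end{cases}
$$
So the operator $\cD$ cannot exist in any of the three cases. Cases A and B give Theorem~\ref{th1}, and case C gives Theorem~\ref{th2}.
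\end{proof}

\begin{thebibliography}{99}

\bibitem{Be08}
F.~Beukers, Irrationality of some $p$-adic $L$-values,
\emph{Acta Math. Sin. (Engl. Ser.)} \textbf{24} (2008), 663--686; arXiv:math/0603277.

\bibitem{Ca05}
F.~Calegari, Irrationality of certain $p$-adic periods for small $p$,
\emph{Int. Math. Res. Not.} (2005), no.~20, 1235--1249.

\bibitem{CDT24}
F.~Calegari, V.~Dimitrov and Y.~Tang, The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$,
preprint arXiv:2408.15403 (2024).

\bibitem{CDT25}
F.~Calegari, V.~Dimitrov and Y.~Tang, Arithmetic holonomy bounds and effective Diophantine approximation,
preprint arXiv:2510.04156 (2025).

\bibitem{Fa26}
A.~Fauzan, $\zeta(5)$ is irrational, preprint, doi:10.5281/zenodo.22826419 (2026).

\bibitem{KP26}
M.~Kawashima and A.~Po\"els, A linear independence criterion for $p$-adic Hurwitz zeta values at odd integers,
preprint arXiv:2610.15525 (2026).

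\bibitem{La23}
L.~Lai, On the irrationality of certain $2$-adic zeta values, preprint arXiv:2304.00816 (2023).

\bibitem{La26}
L.~Lai, The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$, preprint arXiv:2610.06838 (2026).

\bibitem{LSZ25}
L.~Lai, J.~Sprang and W.~Zudilin, A note on the irrationality of $\zeta_2(5)$, preprint arXiv:2505.05005 (2025).

\bibitem{OAI26}
OpenAI, Catalan's constant is irrational, preprint, \url{https://github.com/openai/math} (2026).

\bibitem{Ro00}
A.\,M.~Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Math. \textbf{198}, Springer, 2000.

\bibitem{Wa97}
L.\,C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Math. \textbf{83}, Springer, 1997.

\bibitem{Zu17}
W.~Zudilin, A determinantal approach to irrationality, \emph{Constr. Approx.} \textbf{45} (2017), 301--310.

\bibitem{Zu19}
W.~Zudilin, Arithmetic of Catalan's constant and its relatives,
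\emph{Abh. Math. Semin. Univ. Hambg.} \textbf{89} (2019), 45--53.

\end{thebibliography}

\end{document}
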